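\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
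\renewcommand{\epsilon}{\varepsilon}

\title{\bf Guided smoothing for diffusion processes\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion that is observed continuously in white noise can be sampled, given the
data, by simulating a guided process and weighting its paths. Eklund, Lang and Schauer
found the weight and showed that the guided and the conditional law are equivalent. We
give a short proof of their theorem. Adding one linear term to the logarithm of the
backward filter turns it into a quadratic polynomial whose coefficients are absolutely
continuous in time. The weight then follows from It\^o's formula and one integration by
parts. The computation does not involve the drift of the conditional process, never
mixes forward with backward integrals, and needs no Gaussian tail estimate. We also
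derive the equation of the conditional process without martingale representation.
Neither result requires uniqueness for the signal equation.
\end{abstract}

\section{Introduction}

Many systems that evolve under random forcing are modelled as diffusions and can only be
measured through noise. Smoothing is the task of describing the hidden trajectory once
the whole record of measurements is available. We begin with the model. On a time
interval $[0,T]$, the signal $X$ takes values in $\R^d$ and solves
\begin{equation}\label{SDE}
\dd X_t = b(t,X_t)\,\dd t + \sigma(t,X_t)\,\dd W_t, \qquad X_0 = x_0,
\end{equation}
where $W$ is a $d'$-dimensional Brownian motion in the filtration generated by $(X,W)$.
We put $a=\sigma\sigma'$. The record is the $\R^D$-valued process
\begin{equation}\label{obs}
\dd Y_t = H_tX_t\,\dd t + \dd\beta_t, \qquad Y_0=0,
\end{equation}
with a Brownian motion $\beta$ independent of $(X,W)$. It may be supplemented by a noisy
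measurement $\zeta$ of $X_T$. The aim is to compute $\EE[f(X)\mid Y,\zeta]$ for
functionals $f$ of the path.

\citet{ELS} base a Monte Carlo method for this problem on two theorems. By the first
(their theorem~2.4), in a filtration $\cH$ that reveals the data at time zero the signal
solves
\begin{equation}\label{conditional}
\dd X_t = b(t,X_t)\,\dd t + \sigma(t,X_t)(U_t\,\dd t + \dd W^\star_t) \tag{$\star$}
\end{equation}
with an $\cH$-Brownian motion $W^\star$. The control $U$ can rarely be computed. They
therefore replace it by a control $U^\circ$ obtained from the backward filter $\tilde v$
of a linear model, which gives the guided process
\begin{equation}\label{guided}
\dd X_t = b(t,X_t)\,\dd t + \sigma(t,X_t)(U^\circ_t\,\dd t + \dd W^\circ_t), \tag{$\circ$}
\end{equation}
where $W^\circ$ is a Brownian motion under a new measure $\PP^\circ$. The second theorem
(their theorem~3.1) is the one that justifies the method. It says that $\PP$ and
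$\PP^\circ$ are equivalent, and it gives $\dd\PP/\dd\PP^\circ$ explicitly up to a factor
that depends only on the data. Our main purpose is a simpler proof of this second
theorem. We prove the first one as well, so that no result of their paper is assumed.

\subsection*{Method and results}

The proof in \citet{ELS} has four parts. The control $U$ is constructed by martingale
representation, and $\PP^\circ$ is defined through it. Yor's product formula is used to
eliminate $U$ again. Next, $\log\tilde v(t,X_t)$ is expanded jointly in the signal, which
runs forward in time, and the filter parameters, which run backward. This is the longest
part, and it involves forward integrals, backward integrals and their correction terms at
once. Finally, equivalence is deduced from Fernique's theorem and Novikov's criterion.

Our proof rests on the fact that the only rough term in the time dependence of
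$\log\tilde v(t,x)$ is $-S_t'x$, where
\begin{equation}\label{S}
S_t = \int_0^t H_s'\,\dd Y_s .
\end{equation}
More precisely, $\ell(t,x)=\log\tilde v(t,x)+S_t'x$ is a quadratic polynomial in $x$ with
absolutely continuous coefficients. This is checked at a fixed point $x$, so the signal
does not enter (proposition~\ref{pathwise}). In the decomposition
\[
\log\tilde v(t,X_t) = \ell(t,X_t) - S_t'X_t,
\]
the first term is then covered by the ordinary It\^o formula. Integration by parts in the
second term produces the stochastic integral in the log-likelihood of the data.

Two further changes shorten the remaining parts. We write $\PP$ and $\PP^\circ$ as
densities with respect to one reference measure and divide. Thus $U$ plays no role in the
weight or in the equivalence, and we only return to it to confirm that our $\PP^\circ$ is
the measure of \citet{ELS}. Moreover, the whole path of the filter is known at time zero
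in $\cH$, so we may restrict to events on which it is bounded. This replaces Fernique's
theorem, and the filter need not be a Gaussian process.

The result is theorem~\ref{main}. Equation \eqref{conditional} is established in
theorem~\ref{drift}, where the Cauchy--Schwarz inequality takes the place of martingale
representation and no moment assumption is needed. Both theorems apply to weak solutions
of \eqref{SDE}, unique or not.

\subsection*{Notation}

A prime denotes transposition, and $\|X\|_\infty=\sup_{t\le T}\|X_t\|$. Expectations
under $\tilde\PP$ and $\PP^\circ$ are written $\tilde\EE$ and $\EE^\circ$. We abbreviate
$u'\bullet W=\int_0^\cdot u_s'\,\dd W_s$, and $\cE(N)=\exp(N-\frac12[N])$ for a
continuous semimartingale $N$ with $N_0=0$. The bracket $[N,R]_t$ is the limit in
probability of $\sum\Delta N\,\Delta R$ over partitions of $[0,t]$ with vanishing mesh.
Filtrations are always completed and made right continuous. We call $X$ a \emph{strong}
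solution if it is adapted to the filtration of $W$. This is the setting of \citet{ELS},
who generate $\cH$ from $W$ and the data and use that $X$ is $\cH$-adapted.

Besides the rules of It\^o calculus \citep[chapter~II]{Protter}, we use three textbook
facts about a Brownian motion $W$ in a given filtration.
\begin{itemize}
\item \emph{Girsanov's theorem.} Under an equivalent probability measure with c\`adl\`ag
density process $p$, the process $W-\int_0^\cdot p_s^{-1}\,\dd[W,p]_s$ is a Brownian
motion \citep[section~III.8, with L\'evy's characterisation]{Protter}.
\item \emph{Novikov's criterion.} If $u$ is progressive and $[0,T]$ splits into finitely
many intervals $I$ on which $\exp(\frac12\int_I\|u_t\|^2\,\dd t)$ has finite mean, then
$\cE(u'\bullet W)$ is a martingale \citep[corollary~3.5.14]{KS}.
\item \emph{Martingale representation.} If the filtration is generated by $W$ and an
independent initial $\sigma$-field, then each martingale is its initial value plus an
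integral $u'\bullet W$ \citep[theorem~III.4.33]{JS}. We need this only to compare the two
definitions of $\PP^\circ$.
\end{itemize}

\subsection*{Related work}

The two theorems, the guide and the weight are due to \citet{ELS}. Our numbering of their
results and our account of their proofs refer to the arXiv version. They point out that
their expansion of $\log\tilde v(t,X_t)$ is suggested heuristically by the backward
equation for the log-likelihood (their remark~2.8). Our argument turns that suggestion
into a proof. The linear backward filter goes back to \citet{FP}, and guiding by such a
filter for observations at discrete times is developed in \citet{Mider}.

The tools we combine are known. Removing $\dd Y$ by integration by parts is the pathwise,
or robust, approach to filtering of \citet{Clark} and \citet{Davis}. It is applied to
smoothing by \citet{MN} and \citet{KM}, and our equation \eqref{HJB} is the backward
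pathwise equation of the latter paper for a linear model. \citet{ZTC} obtain importance
weights for a general control by dividing the pathwise likelihood by a Girsanov density.
Their weights retain stochastic integrals. Defining a guided law by an exponential change
of the unconditioned law, in the sense of \citet{PR}, follows \citet{vdMS}.

That initial enlargement of a filtration reduces to Girsanov's theorem under a decoupling
measure is also classical, see \citet{Jacod}, \citet{FI}, \citet{AIS} and the exposition
by \citet{GJ}. Our proof of theorem~\ref{drift} is an instance of that method.

\subsection*{Outline}

Section~\ref{sec:smoothing} introduces the reference measure, derives
\eqref{conditional} and puts the backward filter in pathwise form.
Section~\ref{sec:guided} treats the change of measure for the guided process. The two
theorems are proved where they are stated, and the auxiliary statements in
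appendix~\ref{app:proofs}.

\section{Conditioning on continuous observations}\label{sec:smoothing}

We use two filtrations. The first, $\cG$, is generated by $(X,W,Y)$. The second, $\cH$,
is generated by $(X,W)$ and the initial $\sigma$-field $\sigma(Y,\zeta)$, so that
$\cG_t\subset\cH_t$. The hypotheses are those of \citet{ELS}, without uniqueness in law.

\begin{assumption}\label{ass:coeff}
The functions $b$, $\sigma$ and $H$ are measurable, and $\sigma$ and $H$ are bounded.
\end{assumption}

\begin{assumption}\label{ass:moment}
For some $\epsilon>0$, the variable $\exp(\epsilon\|X\|_\infty^2)$ is integrable.
\end{assumption}

Assumption~\ref{ass:coeff} is in force throughout. Assumption~\ref{ass:moment} is needed
only in section~\ref{sec:guided}.

Given $(X,W,\beta)$, the terminal measurement $\zeta$ has a strictly positive density
$L(X_T;\cdot)$ with respect to a $\sigma$-finite measure $\mu$. Positivity is discussed
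in remark~\ref{rem:positive}. We may take $\mu$ to be a probability measure, since
passing to an equivalent one multiplies $L$ by a function of $\zeta$ that cancels from
both theorems. If there is no terminal measurement, $\zeta$ is a constant and $L\equiv1$.

\subsection{The reference measure}

With $S$ from \eqref{S}, the likelihood of the record up to time $t$ is
$\Phi_t=\e^{\phi_t}$, where
\begin{equation}\label{phi}
\phi_t=\int_0^t X_s'\,\dd S_s-\frac12\int_0^t\|H_sX_s\|^2\,\dd s
\end{equation}
and the stochastic integral is taken in $\cG$. We define an equivalent measure
$\tilde\PP$ by
\begin{equation}\label{reference}
\dd\PP=\Phi_T\,L(X_T;\zeta)\,\dd\tilde\PP .
\end{equation}

\begin{proposition}\label{decouple}
The measure $\tilde\PP$ is a probability measure. Under it, $(X,W)$, $Y$ and $\zeta$ are
independent, $(X,W)$ has the same law as under $\PP$, and $Y$ is a Brownian motion.
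\end{proposition}

By independence, under $\tilde\PP$ the pair $(W,Y)$ is a $\cG$-Brownian motion and $W$ is
an $\cH$-Brownian motion. The integral of a locally bounded predictable process is not
affected by an equivalent change of measure, nor by an enlargement in which the
integrator remains a semimartingale. Hence \eqref{SDE} holds under $\tilde\PP$ in both
filtrations.

\subsection{The drift of the smoothed process}

Let $p$ be the c\`adl\`ag density process of $\PP$ with respect to $\tilde\PP$ in $\cH$,
and let $V$ be the likelihood of the data still to come:
\[
p_t=\tilde\EE[\Phi_T\,L(X_T;\zeta)\mid\cH_t],\qquad V_t=p_t/\Phi_t .
\]
In particular, $V_0=p_0$ and $V_T=L(X_T;\zeta)$.

\begin{theorem}\label{drift}
There is an $\cH$-predictable process $U$ with $\int_0^T\|U_t\|^2\,\dd t<\infty$ almost
surely and
\begin{equation}\label{UV}
[W,V]_t=\int_0^tU_sV_s\,\dd s,
\end{equation}
for which $W^\star=W-\int_0^\cdot U_s\,\dd s$ is an $\cH$-Brownian motion under $\PP$.
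Consequently, $X$ solves \eqref{conditional}.
\end{theorem}

\begin{proof}
Under $\tilde\PP$, both $W$ and $p$ are $\cH$-martingales. By the Cauchy--Schwarz
(Kunita--Watanabe) inequality, almost surely
\[
\bigl|[W^i,p]_t-[W^i,p]_s\bigr|^2\le(t-s)\,([p]_t-[p]_s)
\qquad\text{for all $s<t$ and all $i$.}
\]
Thus $\sum|\Delta[W^i,p]|^2/\Delta t\le[p]_T$ for every partition, which means that
$[W,p]$ is absolutely continuous with a square integrable derivative. Left difference
quotients give a predictable version of this derivative. As $p_T>0$, each path of the
martingale $p$ is bounded away from zero. We can therefore define $U$ by
$\dd[W,p]_t=p_{t-}U_t\,\dd t$. Since $p_{t-}=p_t$ for almost every $t$, Girsanov's
theorem shows that $W^\star$ is a Brownian motion under $\PP$, and lemma~\ref{bracket}
below gives \eqref{UV}.
\end{proof}

The lemma is the expected product rule. It needs a short argument because $p$ and $\Phi$
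are semimartingales in different filtrations. It is not used in section~\ref{sec:guided}.

\begin{lemma}\label{bracket}
The bracket $[W,V]$ exists and equals $\int_0^\cdot\Phi_s^{-1}\,\dd[W,p]_s$.
\end{lemma}

\begin{remark}\label{energy}
If $L\equiv1$, as in theorem~2.4 of \citet{ELS}, then
$\EE\int_0^T\|U_t\|^2\,\dd t\le\EE\int_0^T\|H_tX_t\|^2\,\dd t$. Under
assumption~\ref{ass:moment}, $U$ is therefore also square integrable in the mean. This is
the usual entropy bound, compare \citet{AIS}, and we derive it in
appendix~\ref{app:proofs}.
\end{remark}

\subsection{Pathwise form of the linear backward filter}\label{sec:filter}

Fix an auxiliary drift $\tilde b(t,x)=B_tx+m_t$ and an auxiliary diffusion matrix
$\tilde a_t=\tilde\sigma_t\tilde\sigma_t'$, with $B$, $m$ and $\tilde a$ deterministic and
integrable over $[0,T]$. As in \citet{ELS}, suppose that $\nu$, $P$ and $C$ solve
\begin{equation}\label{filter}
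\begin{aligned}
\dd\nu_t&=(B_t\nu_t+m_t+P_tH_t'H_t\nu_t)\,\dd t-P_t\,\dd S_t,\\
\dd P_t&=(B_tP_t+P_tB_t'-\tilde a_t+P_tH_t'H_tP_t)\,\dd t,\\
\dd\log C_t&=\bigl(\Tr B_t+\tfrac12\|H_t\nu_t\|^2\bigr)\,\dd t-\nu_t'\diamond\dd S_t,
\end{aligned}
\end{equation}
with $P$ positive definite on $[0,T]$. The symbol $\diamond$ marks the backward It\^o
integral, in which the integrand is evaluated at right endpoints. The terminal value
$P_T$ is deterministic, while $\nu_T$ and $C_T>0$ may be any measurable functions of
$\zeta$. This includes their choice $P_T=\Sigma_\zeta$, $\nu_T=B_\zeta\zeta$. Put
$Q_t=P_t^{-1}$ and
\[
\tilde v(t,x)=\frac{C_t}{\sqrt{(2\pi)^d\det P_t}}
\exp\Bigl(-\tfrac12(\nu_t-x)'Q_t(\nu_t-x)\Bigr),
\]
and write $r(t,x)=\nabla_x\log\tilde v(t,x)=Q_t(\nu_t-x)$. We never use that $\tilde v$
is a likelihood. All we need from \eqref{filter} is the following.

\begin{proposition}\label{pathwise}
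The function $\ell(t,x)=\log\tilde v(t,x)+S_t'x$ is a quadratic polynomial in $x$. Its
coefficients are $\cH_0$-measurable and absolutely continuous in $t$, and
\begin{equation}\label{HJB}
\partial_t\ell=\tfrac12\|Hx\|^2-\tilde b'r+\tfrac12\Tr(\tilde aQ)-\tfrac12r'\tilde ar .
\end{equation}
\end{proposition}

\section{The guided process and its weight}\label{sec:guided}

Set $\tilde V_t=\tilde v(t,X_t)$ and
\[
U^\circ_t=\sigma'(t,X_t)\,r(t,X_t),\qquad
W^\circ=W-\int_0^\cdot U^\circ_s\,\dd s,\qquad
M=\cE\bigl((U^\circ)'\bullet W\bigr),
\]
where the integral in $M$ is taken in $\cH$. Then \eqref{SDE} is the same equation as
\eqref{guided}. We define the guided law by
\begin{equation}\label{Pcirc}
\dd\PP^\circ=V_0\,M_T\,\dd\tilde\PP .
\end{equation}
The factor $V_0$ restores the law of the data, and $M_T$ adds the guiding drift.

\subsection{Change of measure for a linear guide}

\begin{theorem}\label{main}
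Let assumptions~\ref{ass:coeff} and~\ref{ass:moment} hold, and let $\tilde v$ be as in
section~\ref{sec:filter}. Then $\PP^\circ$ is a probability measure that agrees with
$\PP$ on $\cH_0$, and $W^\circ$ is an $\cH$-Brownian motion under $\PP^\circ$. The two
measures are equivalent, and
\begin{equation}\label{weight}
\frac{\dd\PP}{\dd\PP^\circ}=\Psi:=
\frac{\tilde V_0\,V_T}{V_0\,\tilde V_T}\exp\Bigl(\int_0^T\psi(t,X_t)\,\dd t\Bigr),
\end{equation}
where
\[
\psi=(b-\tilde b)'r-\tfrac12\Tr\bigl((a-\tilde a)Q\bigr)+\tfrac12r'(a-\tilde a)r .
\]
For every bounded measurable $f\colon C([0,T],\R^d)\to\R$,
\begin{equation}\label{smoothing}
\EE[f(X)\mid Y,\zeta]=\EE^\circ[f(X)\,\Psi\mid Y,\zeta].
\end{equation}
If $X$ is a strong solution, then $\PP^\circ$ is the measure defined by \citet{ELS}, that
is,
\begin{equation}\label{same}
\dd\PP^\circ=\cE\bigl((U^\circ-U)'\bullet W^\star\bigr)_T\,\dd\PP .
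\end{equation}
\end{theorem}

\begin{proof}
We work under $\tilde\PP$ and suppress the argument $(t,X_t)$.

\emph{The weight.} The coefficients of the polynomial $\ell$ are continuous,
$\cH$-adapted and of finite variation. Its gradient is $r+S$ and its Hessian is $-Q$.
It\^o's formula in $\cH$ and integration by parts in $\cG$, where $[S,X]=0$, give
\begin{align*}
\dd\ell(t,X_t)&=\bigl(\partial_t\ell-\tfrac12\Tr(aQ)\bigr)\,\dd t+(r+S)'\,\dd X,\\
\dd(S'X)&=S'\,\dd X+X'\,\dd S .
\end{align*}
The integral $\int S'\,\dd X$ is the same in both lines, being the limit of the same
Riemann sums. Subtract the second line from the first, add $\dd\phi$ from \eqref{phi},
and insert \eqref{SDE} and \eqref{HJB}:
\begin{align*}
\dd(\log\tilde V+\phi)
&=\bigl(\partial_t\ell-\tfrac12\|HX\|^2+b'r-\tfrac12\Tr(aQ)\bigr)\,\dd t+r'\sigma\,\dd W\\
&=\bigl(\psi-\tfrac12r'ar\bigr)\,\dd t+r'\sigma\,\dd W
\;=\;\psi\,\dd t+\dd\log M .
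\end{align*}
Hence $\Phi_T\tilde V_T/\tilde V_0=M_T\exp(\int_0^T\psi\,\dd t)$, or equivalently
$\Phi_TV_T=\Psi\,V_0M_T$. By \eqref{reference} and \eqref{Pcirc}, this says
$\dd\PP=\Psi\,\dd\PP^\circ$. As $0<\Psi<\infty$, the measures are equivalent.

\emph{The total mass.} We have $\|U^\circ_t\|\le K(1+\|X\|_\infty)$, where
\[
K=\sup_{t,x}\|\sigma(t,x)\|\;\sup_t\bigl(\|r(t,0)\|+\|Q_t\|\bigr)
\]
is finite and $\cH_0$-measurable. Let $n\ge1$, and let $A\in\cH_0$ be contained in
$\{K\le n\}$. On an interval $I$ of length at most $\epsilon/n^2$,
\[
\tfrac12\int_I\|\ind_AU^\circ_t\|^2\,\dd t\le\epsilon\,(1+\|X\|_\infty^2).
\]
Since $X$ has the same law under $\tilde\PP$ and $\PP$, assumption~\ref{ass:moment} and
Novikov's criterion show that $\cE((\ind_AU^\circ)'\bullet W)=\ind_AM+\ind_{A^c}$ is a
martingale. Thus $\tilde\EE[\ind_AM_T]=\tilde\PP(A)$. Letting $n\to\infty$ gives
$\tilde\EE[M_T\mid\cH_0]=1$, so the positive local martingale $M$ is a martingale. The
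density process of $\PP^\circ$ is therefore $V_0M$, which starts from $p_0$. It follows
that $\PP^\circ=\PP$ on $\cH_0$, and in particular $\PP^\circ$ has mass one. By
Girsanov's theorem, $W^\circ$ is an $\cH$-Brownian motion under $\PP^\circ$.

For $A\in\sigma(Y,\zeta)$ we have $\EE[\ind_Af(X)]=\EE^\circ[\ind_Af(X)\Psi]$. Because
the two measures agree on $\sigma(Y,\zeta)$, this is \eqref{smoothing}.

\emph{The two definitions.} If $X$ is strong, then $\cH$ is generated by $W$ and the
independent $\sigma$-field $\sigma(Y,\zeta)$, so $p=p_0+u'\bullet W$ for some $u$.
Taking the bracket with $W$ shows $u=pU$, that is, $p=V_0\,\cE(U'\bullet W)$. Therefore
\[
\log\frac{\dd\PP^\circ}{\dd\PP}=\log\frac{V_0M_T}{p_T}
=\int_0^T(U^\circ-U)'\,\dd W-\frac12\int_0^T\bigl(\|U^\circ\|^2-\|U\|^2\bigr)\,\dd t,
\]
and substituting $\dd W=\dd W^\star+U\,\dd t$ gives \eqref{same}.
\end{proof}

\subsection{Scope of the result}

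\begin{remark}
\citet{ELS} write $X^\circ$ for $X$ under $\PP^\circ$, and they display
\eqref{smoothing} with the ratio $\tilde V_0V_T/(V_0\tilde V_T)$ in front of the
expectation. For a strong solution, $\cH_0$ equals $\sigma(Y,\zeta)$ up to null sets, so
$\tilde V_0/V_0$ can indeed be taken out. The same holds for $V_T/\tilde V_T$ when
$\tilde v(T,\cdot)$ is proportional to $L(\cdot\,;\zeta)$. In general this factor depends
on $X_T$ and has to stay inside. When $\zeta$ is observed, both sides have to be
conditioned on it.
\end{remark}

\begin{remark}\label{rem:positive}
Positivity of $L$ is implicit in \citet{ELS}, where it enters through $p>0$, and
equivalence can fail without it. Take $d=1$, $X=W$, $H=0$, and let $\zeta-X_T$ be
independent noise, uniform on $[-1,1]$. Equation \eqref{guided} is then linear, so given
the data the endpoint of the guided process is a nondegenerate Gaussian variable. It
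leaves $[\zeta-1,\zeta+1]$ with positive probability, whereas under $\PP$ this event is
null.
\end{remark}

\begin{remark}
The proof of theorem~\ref{main} uses \eqref{filter} only through
proposition~\ref{pathwise}. Write $\ell(t,x)=c_t+k_t'x-\frac12x'Q_tx$ with $Q$ symmetric,
and put $q=k-S$, so that $r=q-Qx$. Comparing coefficients turns \eqref{HJB} into the
ordinary differential equations
\begin{align*}
\dot Q&=Q\tilde aQ-QB-B'Q-H'H,\\
\dot k&=Qm+(Q\tilde a-B')q,\\
\dot c&=\tfrac12\Tr(\tilde aQ)-m'q-\tfrac12q'\tilde aq,
\end{align*}
which are the information form of the backward filter. The theorem holds, with the same
proof, for $\tilde v=\exp(\ell-S'x)$ built from any $\cH_0$-measurable solution on
$[0,T]$. Thus $B$, $m$ and $\tilde a$ may be fitted to the data, and $Q$ may be singular.
Without a terminal measurement one can start from $(Q_T,k_T,c_T)=(0,S_T,0)$, which gives
$\tilde V_T=V_T=1$ exactly.
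\end{remark}

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of proposition~\ref{decouple}]
Given $(X,W,\beta)$, the factor $1/L(X_T;\zeta)$ changes the law of $\zeta$ into $\mu$.
Given $(X,W)$, the function $t\mapsto H_tX_t$ is deterministic and bounded, and
\[
\Phi_T^{-1}=\exp\Bigl(-\int_0^T(H_tX_t)'\,\dd\beta_t-\frac12\int_0^T\|H_tX_t\|^2\,\dd t\Bigr)
\]
is the Cameron--Martin density that changes the law of $Y$ into Wiener measure.
Integrating out first $\zeta$ and then $\beta$ shows that the law of $((X,W),Y,\zeta)$
under $\tilde\PP$ is the product of the $\PP$-law of $(X,W)$, Wiener measure and $\mu$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{bracket}]
Put $R=1/\Phi$. For a partition $(t_j)$ of $[0,t]$, with increments taken over
$[t_j,t_{j+1}]$,
\[
\sum\Delta W\,\Delta V=\sum R_{t_j}\,\Delta W\,\Delta p+\sum p_{t_{j+1}}\,\Delta W\,\Delta R .
\]
Since $R$ is continuous and $\cH$-adapted, the first sum on the right tends to
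$\int_0^tR\,\dd[W,p]$ in probability. In $\cG$, the processes $W$ and $R$ are continuous
semimartingales with $[W,R]=0$. Every sequence of partitions with vanishing mesh thus has
a subsequence along which, almost surely, the partial sums of $\Delta W\,\Delta R$ tend
to zero uniformly and $\sum\|\Delta W\|^2$ and $\sum|\Delta R|^2$ stay bounded. The first
property gives $\sum g(t_{j+1})\,\Delta W\,\Delta R\to0$ for all step functions $g$. By
the second property and the Cauchy--Schwarz inequality, this extends to uniform limits of
step functions, and so to the c\`adl\`ag path of $p$. Hence the second sum tends to zero
in probability.
\end{proof}

\begin{proof}[Derivation of remark~\ref{energy}]
We may assume that the right-hand side is finite. Let
$U^n=U\ind_{\{\|U\|\le n\}}$ and $N=\cE((U^n)'\bullet W)_T$. Then
$\EE[N/\Phi_T]=\tilde\EE N=1$, so $\EE\log N\le\EE\phi_T$ by Jensen's inequality.
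Substituting $\dd W=\dd W^\star+U\,\dd t$ on the left and \eqref{obs} on the right turns
this into
\[
\frac12\,\EE\int_0^T\|U^n_t\|^2\,\dd t\le\frac12\,\EE\int_0^T\|H_tX_t\|^2\,\dd t .
\]
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{pathwise}]
By construction, $\ell$ is a quadratic polynomial whose coefficients are functions of
$(Y,\zeta)$. Fix $x$ and put $z=\nu-x$, so that $r=Qz$. From \eqref{filter} and
$\dot Q=-Q\dot PQ$,
\begin{align*}
\dd z&=(\tilde b+Bz+PH'H\nu)\,\dd t-P\,\dd S,\\
\tfrac12z'\dot Qz&=-r'Bz+\tfrac12r'\tilde ar-\tfrac12\|Hz\|^2 .
\end{align*}
Read backward from $T$, the process $z$ solves a linear equation driven by
$s\mapsto Y_T-Y_{T-s}$, which under $\tilde\PP$ is a Brownian motion independent of
$\zeta$. So the ordinary It\^o formula applies in reversed time. Written in the original
time, its second order term has a minus sign:
\begin{align*}
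\dd\bigl(\tfrac12z'Qz\bigr)
&=r'\diamond\dd z+\tfrac12z'\dot Qz\,\dd t-\tfrac12\Tr(H'HP)\,\dd t\\
&=\bigl(\tilde b'r+\tfrac12r'\tilde ar+\tfrac12\|H\nu\|^2-\tfrac12\|Hx\|^2
-\tfrac12\Tr(H'HP)\bigr)\,\dd t-z'\diamond\dd S .
\end{align*}
Here we used $(Hz)'H\nu-\frac12\|Hz\|^2=\frac12\|H\nu\|^2-\frac12\|Hx\|^2$. Next,
$\dd\log\det P=\Tr(Q\dot P)\,\dd t$ and \eqref{filter} give
\[
\dd\log\frac{C}{\sqrt{\det P}}
=\bigl(\tfrac12\Tr(\tilde aQ)+\tfrac12\|H\nu\|^2-\tfrac12\Tr(H'HP)\bigr)\,\dd t
-\nu'\diamond\dd S .
\]
We subtract the previous display from this one. Since $\nu-z=x$ is constant,
\[
\dd\log\tilde v(t,x)
=\bigl(\tfrac12\|Hx\|^2-\tilde b'r+\tfrac12\Tr(\tilde aQ)-\tfrac12r'\tilde ar\bigr)\,\dd t
-x'\,\dd S .
\]
This is the integrated form of \eqref{HJB}, almost surely for the chosen $x$. Both sides
are polynomials in $x$ of degree at most two, whose coefficients are fixed linear
combinations of finitely many values. The identity therefore holds for all $x$ at once,
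and the coefficients of $\ell$ are absolutely continuous.
\end{proof}

\end{document}
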